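\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\def\E{{\bf E}\,}
\def\P{{\bf P}}
\def\Tr{{\rm Trace}\,}
\def\m{{\bf m}}
\def\done{\hfill$\square$\medskip}

\begin{document}
\title{A Note on Comparison of Moments and Universality of the Largest
Eigenvalues in Sample Covariance Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Soshnikov (\cite{S02}) proved that the largest eigenvalues of $X^*X$ have the
joint Tracy-Widom limit when the $n\times p$ matrix $X$ has independent
symmetric sub-Gaussian entries and $n-p=O(p^{1/3})$. We give a short proof of
this theorem which does not need symmetry and works whenever
$n/p\to\gamma>0$. It rests on one inequality: the expectation of any product
of traces of powers of $X^*X$, of total degree $M\le cp$, equals its Wishart
value up to a factor $1+O(M/p)$. The inequality follows from Wick's formula,
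the law of inertia and a rough count of walks. Neither resolvent estimates nor
a precise enumeration of paths is used.
\end{abstract}

\section{Introduction}

The largest eigenvalues of a large sample covariance matrix fluctuate in a way
that does not depend on the distribution of the data. The purpose of this note
is to give an elementary explanation of this fact. We treat two ensembles side
by side.

\subsection{Real Sample Covariance Matrices}

Let $A_p=X^tX$, where the $n\times p$ matrix $X$ has independent real entries
$x_{ij}$. Their laws may depend on $i,j,n,p$. We assume that

\medskip
\noindent (i) $\E x_{ij}=0$ and $\E x_{ij}^2=1$;

\noindent (ii) $\E x_{ij}^{2m}\le(\tau m)^m$ for all $m\ge1$, with a fixed
constant $\tau$.

\subsection{Complex Sample Covariance Matrices}

Let $A_p=X^*X$, where the entries of $X$ are independent complex random
variables such that

\medskip
\noindent (i$'$) $\E x_{ij}=0$, $\E x_{ij}^2=0$ and $\E|x_{ij}|^2=1$;

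\noindent (ii$'$) $\E|x_{ij}|^{2m}\le(\tau m)^m$ for all $m\ge1$.
\medskip

We put $\beta=1$ in the real case and $\beta=2$ in the complex case, and write
$X^*$ in both. We denote by $G$ the Gaussian $n\times p$ matrix satisfying (i)
or (i$'$), and by $W_p=G^*G$ the Wishart matrix. Eigenvalues are listed as
$\lambda_1\ge\lambda_2\ge\ldots$, and
\[
\mu=\mu_{n,p}=(\sqrt n+\sqrt p)^2,\qquad
\sigma=(\sqrt n+\sqrt p)\,(n^{-1/2}+p^{-1/2})^{1/3}.
\]

\noindent{\bf Remark 1} Passing from $X$ to $X^*$ changes neither the nonzero
eigenvalues nor $\mu$ and $\sigma$. We therefore assume from now on that
\begin{equation}\label{ratio}
p\le n\le\Gamma p
\end{equation}
for a fixed integer $\Gamma$. This covers every regime
$n/p\to\gamma\in(0,\infty)$. The letters $c,C$ stand for positive constants
that depend only on $\tau$ and $\Gamma$ and may change from line to line.
\medskip

Let $\zeta_1>\zeta_2>\ldots$ be the joint limit of the rescaled largest
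eigenvalues of the GOE ($\beta=1$) or the GUE ($\beta=2$). Its law is the
Tracy-Widom law (\cite{TW94}, \cite{TW96}). The Gaussian reference point for
all universality results is the following theorem. It is due to Johansson
(\cite{Joha}) and Johnstone (\cite{John}) for $k=1$ and to Soshnikov
(\cite{S02}) for general $k$. We quote it from Ram\'{\i}rez, Rider and Vir\'ag
(\cite{RRV}, Theorems 1.1 and 1.4), whose proof is independent of these papers.
\medskip

\noindent{\bf Theorem (Gaussian case)} {\it For every $k$, as $p\to\infty$, the
vector $\bigl((\lambda_j(W_p)-\mu)/\sigma\bigr)_{j\le k}$ converges in
distribution to $(\zeta_1,\ldots,\zeta_k)$.}
\medskip

The main theorem of \cite{S02} (Theorem 2 there) extends this to entries which
satisfy the conditions above and have symmetric laws, provided that
$n-p=O(p^{1/3})$. Its proof relies on the classification of long closed paths
by their self-intersections developed in \cite{SS} and \cite{S99}. P\'ech\'e
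(\cite{Pe}) refined the count and removed the restriction on $n-p$. Feldheim
and Sodin (\cite{FS}) found another proof, through non-backtracking paths and
an enumeration of diagrams. Both papers assume symmetry; for the combinatorics
of non-symmetric entries in Wigner matrices see \cite{PS} and \cite{Ba}. A
second approach starts from a local law for the resolvent and then compares
Green functions. It dispenses with symmetry (Pillai and Yin, \cite{PY}) and
leads to the optimal tail condition (Ding and Yang, \cite{DY}). Recently
Bourgade and Huang (\cite{BH}) opened a further route to universality by
showing that the loop equations characterize the limiting process.

Our proof is based on the following inequality.
\medskip

\noindent{\bf Theorem 1} {\it Let $A_p$ satisfy {\rm (i)--(ii)} or
{\rm (i$'$)--(ii$'$)}. For any $k\ge1$ and any positive integers
$m_1,\ldots,m_k$ with $M=m_1+\ldots+m_k\le cp$,}
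\[
\left|\frac{\E\prod_{i=1}^k\Tr A_p^{m_i}}{\E\prod_{i=1}^k\Tr W_p^{m_i}}-1\right|
\le\frac{CM}{p}.
\]

The largest eigenvalues are governed by degrees of order $p^{2/3}$, for which
the error is $O(p^{-1/3})$. From this we deduce the main theorem of
\cite{S02}, without the symmetry assumption and for all $\gamma$.
\medskip

\noindent{\bf Theorem 2} {\it Let $A_p$ satisfy {\rm (i)--(ii)} or
{\rm (i$'$)--(ii$'$)}. For every $k$, as $p\to\infty$, the vector
$\bigl((\lambda_j(A_p)-\mu)/\sigma\bigr)_{j\le k}$ converges in distribution
to $(\zeta_1,\ldots,\zeta_k)$.}
\medskip

Theorem 3 and Corollary 1 of \cite{S02} follow as well. They were obtained
there for $m=o(p^{1/2})$ and $m=O(p^{1/2})$, and with the error term
$p^{1/2}\log p$.
\medskip

\noindent{\bf Theorem 3} {\it Under the same assumptions,
\begin{align*}
a)\quad&\E\Tr A_p^m=\frac{(np)^{1/4}\mu^{m+1/2}}{2\sqrt\pi\,m^{3/2}}\,(1+o(1))
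&&\text{if } m\to\infty,\ m=o(p^{2/3}),\\
b)\quad&\E\Tr A_p^m\le\frac{Cp\,\mu^m}{m^{3/2}}\,\exp(Cm^3/p^2)
&&\text{if } 1\le m\le cp.
\end{align*}}

\noindent{\bf Corollary 1} {\it If $n=n(p)$, then almost surely
$\lambda_1(A_p)\le\mu+O\bigl(p^{1/3}(\log p)^{2/3}\bigr)$.}
\medskip

\noindent{\bf Remark 2} The earlier moment proofs have to count paths of length
about $p^{2/3}$ up to a factor $1+o(1)$. We avoid this by writing $X$, formally,
as $G+Y$, where the entries of $Y$ have mean zero and variance zero. Averaging
over $G$ gives a combination of products of traces of $Y^*Y$ with nonnegative
coefficients. These coefficients contain the delicate combinatorics, and we
never compute them. We bound them all at once by testing the same expansion on
a genuine random matrix $Y$ of low rank, which raises the spectrum less than a
few extra columns of $G$ do. What remains is a sum over walks that cross every
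edge at least three times. Here a loss exponential in the length is harmless.
\medskip

\noindent{\bf Remark 3} What is new is the proof of Theorem 2 and, as far as we
know, Theorem 1. The devices used have the following sources. Undoing a
Gaussian convolution by an imaginary Gaussian shift is classical Wick ordering
(see \cite{Ja}). That weak perturbations of low rank do not affect the edge is
known from Baik, Ben Arous and P\'ech\'e (\cite{BBP}). Counting shapes of walks
by means of a smaller random matrix, as in Lemma 4, is an idea of Bandeira and
van Handel (\cite{BvH}); a skewed comparison variable appears in \cite{LvHY}.
Bounds like Lemma 3 occur in the moment proofs cited above, and our derivation
is in the spirit of Gorin and Shkolnikov (\cite{GS}). The passage from traces
to eigenvalues through Laplace transforms follows \cite{S99} and \cite{S02}.
\medskip

\noindent{\bf Remark 4} Theorems 1 and 2 use no result on non-Gaussian
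universality. Besides textbook probability, we quote the singular value bound
\eqref{net}, the bidiagonal model of $G$, and the Gaussian theorem above. We do
not reprove the latter. It enters only in Section 4, where it identifies the
limit.
\medskip

Section 2 contains three lemmas on Gaussian matrices. Sections 3, 4 and 5 are
devoted to Theorems 1, 2 and 3, in this order.

\section{Wishart Distribution}

For a partition $\kappa=(\kappa_1,\ldots,\kappa_\ell)$ we write
$\ell(\kappa)=\ell$, $|\kappa|=\sum_i\kappa_i$ and
\[
T_\kappa(Y)=\prod_{i=1}^{\ell}\Tr(Y^*Y)^{\kappa_i},\qquad T_\emptyset=1.
\]
We fix $\m=(m_1,\ldots,m_k)$ with $|\m|=M$. Recall Wick's formula: the
expectation of a product of centered jointly Gaussian variables, real or
complex, is the sum over all pairings of the products of the expectations of
the pairs.

We also use the standard $\varepsilon$-net bound (\cite{Ve}, Theorem 4.6.1).
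If a real $a\times b$ matrix $U$ has i.i.d.\ sub-Gaussian entries with mean $0$
and variance $1$, then with probability at least $1-2e^{-t^2}$
\begin{equation}\label{net}
\bigl|\,|Uv|-\sqrt a\,\bigr|\le C(\sqrt b+t)\quad\text{for all unit vectors }v,
\end{equation}
where $C$ depends only on the sub-Gaussian norm of the entries. Integrating the
tail gives
\begin{equation}\label{normmom}
\E\|U\|^{2L}\le\bigl(C(a+b+L)\bigr)^L,\qquad L\ge1.
\end{equation}
Both bounds hold for a complex Gaussian matrix $U=(U_1+{\rm i}U_2)/\sqrt2$ too,
because $Uv$ is the image of the unit vector $(v,{\rm i}v)/\sqrt2$ under the
real $a\times2b$ matrix $(U_1,U_2)$.
\medskip

\noindent{\bf Lemma 1} {\it For arbitrary $n,p\ge1$ and every real (complex)
$n\times p$ matrix $Y$,
\begin{equation}\label{wick}
\E T_\m(G+Y)=\sum_{|\kappa|\le M}\alpha_\kappa\,T_\kappa(Y),
\end{equation}
where the $\alpha_\kappa=\alpha_\kappa(n,p)$ are polynomials with nonnegative
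coefficients, of degree at most $M$ in $p$. Moreover,}
\begin{equation}\label{lower}
\alpha_\emptyset=\E T_\m(G)\ge\max\bigl(n^{k}p^{M},\ p^{k}n^{M}\bigr).
\end{equation}

\noindent{\bf Proof of Lemma 1}
Written in terms of matrix entries, $T_\m$ is a sum of products of $2M$ factors.
Each of the $M$ row indices is shared by two factors, and so is each of the $M$
column indices. This defines a row matching and a column matching of the
factors. In $T_\m(G+Y)$, choose $G$ or $Y$ in every factor and then choose a
Wick pairing of the $G$-factors. Paired factors must have the same row index
and the same column index.

The union of the pairing and the row matching consists of cycles and of paths
with $Y$-factors at both ends. A cycle carries a free row index and contributes
$n$. A path makes its two ends share a row index. The same holds for columns,
with $p$ in place of $n$. Thus the $Y$-factors acquire a new row matching and a
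new column matching. In the complex case the old matchings and every
contributing pairing join entries to conjugated entries, hence so do the new
matchings. The union of the two new matchings splits into cycles, and a cycle
of length $2j$ sums to $\Tr(Y^*Y)^j$. So every choice contributes
$n^ap^bT_\kappa(Y)$ with $b\le M$ and $|\kappa|\le M$.

For \eqref{lower}, choose $G$ everywhere and take the column matching, or the
row matching, as the pairing.
\done

The next lemma is the only upper bound on the $\alpha_\kappa$ that the
comparison needs.
\medskip

\noindent{\bf Lemma 2} {\it There are constants $s,c_0\in(0,1]$ such that for
all positive integers $K,M\le c_0p$}
\begin{equation}\label{spike}
\sum_\kappa\alpha_\kappa\,K^{\ell(\kappa)}(sp)^{|\kappa|}
\le\alpha_\emptyset\,e^{2KM/p}.
\end{equation}

\noindent{\bf Proof of Lemma 2}
Let $B$ be a Gaussian $n\times K$ matrix of the same type as $G$ and independent
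of it. By \eqref{net}, there are $s\in(0,1]$ and $c_1>0$ such that, for all
small $c_0$, the event
\[
\Omega=\{\,s\|G\|^2\le n/4,\ \ B^*B\ge(n/4)I\,\}
\]
has probability at least $1-4e^{-c_1n}$.

Let $P$ be the projection onto the first $K$ coordinates, and let $G'$ be an
independent copy of $G$. Put $Y=\sqrt s\,PG'$. Then \eqref{lower}, applied to a
$K\times p$ matrix, gives $\E T_\kappa(Y)\ge K^{\ell(\kappa)}(sp)^{|\kappa|}$.
Also, $G+Y$ has the law of $DG$, where $D=(I+sP)^{1/2}$. By Lemma 1, the left
side of \eqref{spike} is at most $\E T_\m(DG)$. Since $G$ is rotation
invariant, this expectation is the same for all orthogonal projections $P$ of
rank $K$. We may therefore take $P$ to be the projection onto the column space
of $B$. Then $BB^*\ge s\|G\|^2P$ on $\Omega$.

Let $\lambda=\lambda_j(DGG^*D)$, so that $\lambda\le(1+s)\|G\|^2$. On $\Omega$,
\[
D^{-1}(DGG^*D-\lambda I)D^{-1}=GG^*+\frac{s\lambda}{1+s}\,P-\lambda I
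\ \le\ GG^*+BB^*-\lambda I.
\]
By the law of inertia, the left side has at least $j$ nonnegative eigenvalues.
Hence $\lambda_j(GG^*+BB^*)\ge\lambda$. As this holds for every $j$, on $\Omega$
we have $T_\m(DG)\le T_\m((G,B))$, where $(G,B)$ is a Gaussian $n\times(p+K)$
matrix. By Lemma 1,
\[
\E[T_\m(DG);\Omega]\le\alpha_\emptyset(n,p+K)\le(1+K/p)^M\alpha_\emptyset
\le e^{KM/p}\alpha_\emptyset.
\]
Outside $\Omega$ we use $T_\m(DG)\le p^k(2\|G\|^2)^M$. The Cauchy-Schwarz
inequality, \eqref{normmom} and \eqref{lower} give
\[
\E[T_\m(DG);\Omega^c]\le p^k(Cn)^Me^{-c_1n/2}
\le C^Me^{-c_1n/2}\alpha_\emptyset\le\alpha_\emptyset/p.
\]
The last step holds for small $c_0$, because $M\le c_0p$ and $p\ge1/c_0$. Now
add the two bounds and use $e^x+x\le e^{2x}$ with $x=KM/p\ge1/p$.
\done

The last lemma is not needed for Theorem 1. It provides uniform integrability
in Section 4. We write $\|\cdot\|_k$ for the $L^k$ norm of a random variable.
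\medskip

\noindent{\bf Lemma 3} {\it For all positive integers $k,m$ with $km\le p$,}
\[
\|\Tr W_p^m\|_k\le\frac{Cp\,\mu^m}{m^{3/2}}\,\exp(Ck^2m^3/p^2).
\]

\noindent{\bf Proof of Lemma 3}
By the bidiagonal model (\cite{DE}), $2\,\Tr W_p^m$ has the law of $\Tr J^{2m}$,
where $J$ is the following weighted adjacency matrix of the path
$1,2,\ldots,2p$. The edge $\{j,j+1\}$ has weight $b_j$, the $b_j$ are
independent, and $\beta b_j^2$ is chi-square with $\beta d_j$ degrees of
freedom, where
\[
(d_1,d_2,\ldots,d_{2p-1})=(n,\ p-1,\ n-1,\ p-2,\ \ldots,\ 1,\ n-p+1).
\]
Put $\bar d_j=n$ for odd $j$ and $\bar d_j=p$ for even $j$. Then
$d_j\le\bar d_j-(j-1)/2$. Since $\E b_j^{2r}=\prod_{i=0}^{r-1}(d_j+2i/\beta)$,
\[
\|b_j^{2r}\|_k\le(d_j+2kr)^r
\le\bar d_j^{\,r}\exp\Bigl(r\Bigl(\frac{2kr}{p}-\frac{j-1}{2n}\Bigr)\Bigr).
\]
Expand $\Tr J^{2m}$ over closed walks $\omega$ of length $2m$. Let $r_j$ be the
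number of steps $j\to j+1$ in $\omega$, so that $\sum_jr_j=m$. Put
$q(\omega)=\prod_j(\bar d_j/\mu)^{r_j}$ and $u=2km/p\le2$. Minkowski's
inequality, independence, and Jensen's inequality with the weights $r_j/m$ give
\[
\mu^{-m}\|\Tr J^{2m}\|_k\le
\sum_{j\ge1}e^{-m(j-1)/(2n)}\sum_\omega q(\omega)\,\frac{r_j}{m}\,e^{ur_j}.
\]
Cyclic shifts of $\omega$ preserve $q$ and $r_j$. So the inner sum is twice the
sum of $q(\omega)e^{ur_j}$ over the walks whose first step is $j\to j+1$. For
such a walk $r_j\le1+Z$, where $Z$ counts the returns to the starting point
before the final one.

Now allow the walks to move on all of $\mathbb Z$ and observe them at even
times. The weights $q$ then describe a lazy random walk $(S_i)$, which moves
left and right with probability $\sqrt{np}/\mu\in[c,1/4]$ each and stays put
with probability $(n+p)/\mu$. Taking $S_0=0$, we obtain
\begin{equation}\label{walk}
\mu^{-m}\|\Tr J^{2m}\|_k\le\frac{Cp}{m}\,\E[e^{uZ};S_m=0],
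\end{equation}
where $Z=\#\{0<i<m:S_i=0\}$.

The return probabilities satisfy $q_i=\P(S_i=0)\le Ci^{-1/2}$. Put
$v=e^u-1\le4u$. From $e^{uZ}=\sum_rv^r\binom Zr$ and the Markov property,
\[
\E[e^{uZ};S_m=0]=\sum_{r\ge0}v^r
\sum_{\substack{i_0+\ldots+i_r=m\\ i_0,\ldots,i_r\ge1}}q_{i_0}\cdots q_{i_r}.
\]
One of $i_0,\ldots,i_r$ is at least $m/(r+1)$, and the others add up to at most
$m$. Hence, for any $\theta>0$, the inner sum is at most
\[
C(r+1)^{3/2}m^{-1/2}e^{\theta m}\Bigl(\sum_{i\ge1}q_ie^{-\theta i}\Bigr)^r
\le C(r+1)^{3/2}m^{-1/2}e^{\theta m}\bigl(C/\sqrt\theta\bigr)^r.
\]
With $\theta=(2Cv)^2$ the series in $r$ converges, and
$\E[e^{uZ};S_m=0]\le Cm^{-1/2}e^{Cu^2m}$. Substitute this into \eqref{walk}.
\done

\section{Proof of Theorem 1}

Let $X$, $G$ and $G'$ be independent, with $G'$ a copy of $G$. For a polynomial
$f$ in the entries $y_{ij}$ of $Y$ and their conjugates, let $\langle f\rangle$
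be its expectation after the substitution
\[
y_{ij}\mapsto x_{ij}+{\rm i}\,g'_{ij},\qquad
\bar y_{ij}\mapsto\bar x_{ij}+{\rm i}\,\bar g'_{ij}.
\]
In the real case the two rules coincide. In the complex case $y_{ij}$ and
$\bar y_{ij}$ are treated as independent variables.

Since \eqref{wick} is an identity between polynomials, we may make this
substitution in it. The variables $g_{ij}+{\rm i}g'_{ij}$ and
$\bar g_{ij}+{\rm i}\bar g'_{ij}$ are centered and jointly Gaussian, and the
product of any two of them has expectation zero. By Wick's formula every
nonconstant monomial in them has expectation zero. Thus only $X$ survives on
the left side, and
\begin{equation}\label{exact}
\E T_\m(X)=\sum_{|\kappa|\le M}\alpha_\kappa\langle T_\kappa\rangle .
\end{equation}
The term $\kappa=\emptyset$ is $\E T_\m(G)$. We show that the other terms are
small.

The functional $\langle\cdot\rangle$ factorizes over different entries. For one
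entry and $r=a+b\ge1$, our assumptions give
\begin{equation}\label{entry}
\langle y^a\bar y^b\rangle=0\quad\text{if }r\le2,\qquad
|\langle y^a\bar y^b\rangle|\le\E(|x|+|g'|)^r\le(Cr)^{r/2}.
\end{equation}
This is the only place where the law of $X$ enters.
\medskip

\noindent{\bf Lemma 4} {\it There is a constant $C_1$ such that for all $h\ge1$
and all $\kappa$ with $1\le L=|\kappa|\le n/h$,}
\[
|\langle T_\kappa\rangle|\le(2hL)^{\ell(\kappa)}\bigl(C_1h^{-1/3}p\bigr)^L.
\]

\noindent{\bf Proof of Lemma 4}
Put $\ell=\ell(\kappa)$. The monomials of $T_\kappa(Y)$ are indexed by
$\ell$-tuples of closed walks, of lengths $2\kappa_1,\ldots,2\kappa_\ell$, in
the complete bipartite graph of rows and columns. By \eqref{entry}, a tuple
contributes to $\langle T_\kappa\rangle$ only if every edge it uses is crossed
at least three times in total. Call such tuples admissible. We claim that the
number $V$ of vertices visited by an admissible tuple satisfies
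\begin{equation}\label{vertices}
V\le L,\qquad V\le2L/3+\ell.
\end{equation}
Indeed, consider a connected component of the graph traced by the walks, with
$V'$ vertices, $E'$ edges and $2L'$ steps. If it contains a cycle, then
$V'\le E'\le2L'/3$. If it is a tree, then every edge is crossed an even number
of times, hence at least four times, and $V'=E'+1\le\min(L',L'/2+1)$. There are
at most $\ell$ components, and summing over them gives \eqref{vertices}.

Let $w=C\varepsilon|\xi|$, where $\xi$ is a real standard Gaussian and
$\varepsilon$, independent of $\xi$, equals $2$ with probability $1/3$ and $-1$
with probability $2/3$. Then $w$ is centered and sub-Gaussian. For $r\ge2$ we
have $\E\varepsilon^r\ge1$ and $\E|\xi|^r\ge(cr)^{r/2}$. So if $C$ is large,
\eqref{entry} gives $|\langle y^a\bar y^b\rangle|\le\E w^{a+b}$ for all $a,b$.
Define the weight of a tuple as $\prod_e\E w^{r_e}\ge0$, where $r_e$ is the
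number of crossings of the edge $e$. Then $|\langle T_\kappa\rangle|$ is at
most the total weight of the admissible tuples.

Let $R$ be a $2L\times2L$ matrix of independent copies of $w$. The total weight
of all tuples on $2L$ rows and $2L$ columns is $\E T_\kappa(R)$. By
\eqref{normmom},
\[
\E T_\kappa(R)\le(2L)^\ell\,\E\|R\|^{2L}\le(2L)^\ell(CL)^L.
\]
Say that two tuples have the same shape if they differ by a relabeling of the
rows and of the columns. The weight depends only on the shape. A shape visits
at most $L$ rows and at most $L$ columns. So a shape with $V$ vertices occurs at
least $L^V$ times in the $2L\times2L$ graph, and at most $n^V$ times in the
$n\times p$ graph. For an admissible shape, \eqref{vertices} and $n/L\ge h\ge1$
bound the ratio of these numbers by
\[
(n/L)^V\le(n/L)^Lh^{V-L}\le(n/L)^Lh^{\ell-L/3}.
\]
Therefore
$|\langle T_\kappa\rangle|\le(n/L)^Lh^{\ell-L/3}(2L)^\ell(CL)^L$. Since
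$n\le\Gamma p$, this is the required bound.
\done

We can now prove Theorem 1. Fix an integer $h$ with $C_1h^{-1/3}\le s/2$, where
$s$ comes from Lemma 2. Assume that $M\le c_0p/(8h)$, and put
$x=4hM/p\le1/2$. For $1\le L\le M$, apply Lemma 4 and then Lemma 2 with
$K=2hL$, subtracting the term $\kappa=\emptyset$ from both sides of
\eqref{spike}:
\[
\sum_{|\kappa|=L}\alpha_\kappa|\langle T_\kappa\rangle|
\le2^{-L}\sum_{|\kappa|=L}\alpha_\kappa(2hL)^{\ell(\kappa)}(sp)^L
\le2^{-L}(e^{Lx}-1)\,\alpha_\emptyset.
\]
Since $e^{Lx}-1\le Lxe^{L/2}$ and $\sqrt e<2$, formula \eqref{exact} yields
\[
|\E T_\m(X)-\alpha_\emptyset|
\le\alpha_\emptyset\,x\sum_{L\ge1}L\,(\sqrt e/2)^L
\le\frac{CM}{p}\,\alpha_\emptyset .
\]
This is the assertion of Theorem 1.
\done

\section{Proof of Theorem 2}

Put $\rho=\mu/\sigma$, which is of order $p^{2/3}$, and
$\eta_j=\rho\log(\lambda_j(A_p)/\mu)$. Then
$(\lambda_j-\mu)/\sigma=\rho(e^{\eta_j/\rho}-1)$, so it is equivalent to prove
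that $(\eta_1,\ldots,\eta_k)$ converges in distribution to
$(\zeta_1,\ldots,\zeta_k)$. Zero eigenvalues are omitted from all sums below.
For $t>0$ and $a\in\mathbb R$ let
\[
F_p(t)=\sum_je^{t\eta_j}=\Tr(A_p/\mu)^{t\rho},\qquad
N_p(a)=\#\{j:\eta_j>a\},
\]
and let $N(a)=\#\{j:\zeta_j>a\}$. A superscript $W$ will refer to the Wishart
case, in which all the estimates below hold as well.

Theorem 1, Lemma 3 and the inequality
$x^b\le x^{\lfloor b\rfloor}+x^{\lceil b\rceil}$ for $x\ge0$ show that, for
fixed $k$ and $t$,
\begin{equation}\label{Fbound}
\limsup_{p\to\infty}\|F_p(t)\|_k\le Ct^{-3/2}\exp(Ck^2t^3).
\end{equation}
Since $N_p(a)\le e^{-ta}F_p(t)$, the choice $t=k^{-2/3}$ gives
\begin{equation}\label{Nbound}
\limsup_{p\to\infty}\|N_p(a)\|_k\le Ce^{|a|}k.
\end{equation}

Call $a$ regular if $\P(\zeta_j=a)=0$ for all $j$. All but countably many $a$
are regular. As $\{N_p(a)\ge j\}=\{\eta_j>a\}$, the Gaussian theorem says that
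the $N_p^W(a)$ converge jointly in distribution to the $N(a)$ at regular points.
By \eqref{Nbound} their mixed moments converge too, and
$\|N(a)\|_k\le Ce^{|a|}k$. In particular $N(a)$ has a finite exponential moment,
so any vector $(N(a_1),\ldots,N(a_k))$ with regular $a_i$ is determined by its
moments. Note also that
\[
\{\eta_j\le a_j\text{ for all }j\le k\}=\{N_p(a_j)\le j-1\text{ for all }j\le k\}.
\]
By the method of moments, it now suffices to prove that
\begin{equation}\label{goal}
\E\prod_{i=1}^kN_p(a_i)\to\E\prod_{i=1}^kN(a_i)
\end{equation}
for every $k$ and all regular $a_1,\ldots,a_k$, not necessarily distinct.

Define measures on $\mathbb R^k$ by
\[
\pi_p=\E\sum_{j_1,\ldots,j_k}\delta_{(\eta_{j_1},\ldots,\eta_{j_k})},\qquad
\pi=\E\sum_{j_1,\ldots,j_k}\delta_{(\zeta_{j_1},\ldots,\zeta_{j_k})}.
\]
With $Q_a=\prod_i(a_i,\infty)$, statement \eqref{goal} reads
$\pi_p(Q_a)\to\pi(Q_a)$. For $t\in(0,\infty)^k$ the Laplace transform of $\pi_p$
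is
\[
\hat\pi_p(t)=\int e^{t\cdot x}\,\pi_p(dx)=\E\prod_{i=1}^kF_p(t_i)
=t_1\cdots t_k\int_{\mathbb R^k}e^{t\cdot a}\,\pi_p(Q_a)\,da .
\]
By \eqref{Fbound} and H\"older's inequality, it is bounded in $p$ for each $t$.

In the Wishart case we already know that $\pi_p^W(Q_a)\to\pi(Q_a)$ for almost
every $a$. Moreover $\pi^W_p(Q_a)\le e^{-u\cdot a}\hat\pi^W_p(u)$, where we take
$u_i=t_i/2$ if $a_i<0$ and $u_i=2t_i$ otherwise. Dominated convergence in the
last integral gives $\hat\pi_p^W(t)\to\hat\pi(t)<\infty$.

The functions $\hat\pi_p$ and $\hat\pi_p^W$ are nonnegative, convex and
pointwise bounded in $p$. They are therefore uniformly Lipschitz on compact
subsets of $(0,\infty)^k$. At the point with coordinates
$\lfloor t_i\rho\rfloor/\rho$, which tends to $t$, their ratio is
$1+O(p^{-1/3})$ by Theorem 1. Hence $\hat\pi_p(t)\to\hat\pi(t)$ for all
$t\in(0,\infty)^k$.

By the continuity theorem for moment generating functions, the finite measures
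$e^{x_1+\ldots+x_k}\pi_p(dx)$ converge weakly to $e^{x_1+\ldots+x_k}\pi(dx)$.
For regular $a_i$, the function $e^{-x_1-\ldots-x_k}{\bf 1}_{Q_a}(x)$ is bounded
and continuous $\pi$-almost everywhere. Integrating it gives \eqref{goal}, and
Theorem 2 follows.
\done

\section{Proof of Theorem 3}

Part b) is Theorem 1 combined with Lemma 3 for $k=1$. For part a), Theorem 1
allows us to replace $A_p$ by $W_p$. By Lemma 1, $f(n,p)=\E\Tr W_p^m$ is a
polynomial with nonnegative coefficients. The Marchenko-Pastur theorem
(\cite{MP}), in its moment form, states that for fixed $m,n,p$ and integers
$h\to\infty$
\[
h^{-m-1}f(hn,hp)\to f_0(n,p)=\frac1{2\pi}\int_{\mu_-}^{\mu}
x^{m-1}\sqrt{(\mu-x)(x-\mu_-)}\,dx,
\]
where $\mu_-=\mu-4\sqrt{np}$. So $f_0$ is the leading homogeneous part of $f$,
and $f_1=f-f_0$ has nonnegative coefficients and degree at most $m$. The
substitution $x=\mu(1-y/m)$ and dominated convergence give, as $m\to\infty$,
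\[
f_0(n,p)=\frac{(np)^{1/4}\mu^{m+1/2}}{\pi\,m^{3/2}}
\int_0^\infty\sqrt y\,e^{-y}\,dy\ (1+o(1)).
\]
The integral equals $\sqrt\pi/2$, so this is the main term in a).

To bound $f_1$, put $h=p/m^{3/2}\ge1$, $n'=\lceil n/h\rceil$ and
$p'=\lceil p/h\rceil=\lceil m^{3/2}\rceil$. The pair $n',p'$ satisfies
\eqref{ratio}, and $\mu_{n',p'}\le(1+m^{-3/2})\mu/h$. By Lemma 3,
\[
f_1(n,p)\le h^mf_1(n/h,p/h)\le h^mf(n',p')\le Ch^m\mu_{n',p'}^m\le C\mu^m.
\]
This is $o(p\,\mu^mm^{-3/2})$ when $m=o(p^{2/3})$, which proves a).

For Corollary 1, take $m=\lceil p^{2/3}(\log p)^{1/3}\rceil$ and
$\delta=C'p^{-2/3}(\log p)^{2/3}$. For large $p$, part b) and Markov's
inequality give
\[
\P\bigl(\lambda_1(A_p)>(1+\delta)\mu\bigr)
\le Ce^{Cm^3/p^2}(1+\delta)^{-m}\le Cp^{\,C-C'/2}.
\]
This is summable if $C'$ is large, and the Borel-Cantelli lemma applies.
\done

\end{document}
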